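\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\Ainf}{A_\infty}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}

\begin{document}
\title{Rectification and tensor products of weighted A-infinity algebras}
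\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every strictly unital weighted $\Ainf$-algebra, over any commutative ring and with any number of weights, is functorially quasi-isomorphic to a dg algebra over a polynomial ring. An explicit contraction then gives a strictly unital weighted diagonal for every polynomial seed. We show that seeds classify diagonals, determine which of the resulting tensor products are associative, and construct the corresponding symmetric monoidal $\infty$-categories. This extends and strengthens the tensor product theorem of Lipshitz, Ozsv\'ath, and Thurston, and settles their questions about dg models and about Amorim's tensor product.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and motivation}
A weighted $\Ainf$-algebra, or $w$-algebra, is a deformation of an $\Ainf$-algebra over a power series ring in which curvature may appear in positive order. Such algebras occur in the minus version of bordered Floer homology~\cite{LOT20,LOT21} and, with several parameters, in bordered knot Floer homology~\cite{OS23,Khan}. They are also instances of the gapped algebras of Lagrangian Floer theory~\cite{FOOO}. Bimodules and K\"unneth theorems in these settings call for a tensor product.

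Ordinary $\Ainf$-algebras can be tensored in two ways: by using a diagonal of the associahedron~\cite{SU,MS}, or by passing to dg models. Lipshitz, Ozsv\'ath, and Thurston extended the first method to $w$-algebras with one parameter in characteristic~$2$~\cite[Theorem 1.12]{LOT20}. Their product depends on a \emph{seed}, which expresses its leading curvature in terms of the leading curvatures $x$ and $y$ of the factors. The seeds they allow are the linear combinations of $xy$, $Y_1y$, and $Y_2x$, where the $Y_i$ are scalars. Their diagonals are obtained from an acyclicity argument, and take strictly unital algebras to algebras that are only weakly unital.

Amorim~\cite{Amorim} extended the second method. He replaces a gapped algebra over a field by a curved dg algebra, in which both the differential and the curvature are power series. This yields an explicit, strictly unital product, but only for the seed $x+y$; bordered Floer theory needs the term $xy$ as well. Two questions are left open in~\cite[Remarks 1.13 and 7.8]{LOT20}. Is there a notion of dg model through which the weighted tensor products can be computed? Does Amorim's product agree with the one defined by a diagonal?

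In Amorim's models the curvature is not central, so a general polynomial in two curvatures is not the curvature of anything. We construct models in which the differential is undeformed and the curvature is central and linear in the parameters. All the tensor products then come from the ordinary one.

\subsection{Statement of results}
Fix a commutative ring $R$, and consider $w$-algebras with parameters $t=(t_1,\dots,t_r)$. Precise definitions are in Section~\ref{sec:algebras}.

\begin{definition}\label{def:strict}
A \emph{strict algebra} is a unital dg algebra over $R[W]=R[W_1,\dots,W_r]$, i.e., a unital dg algebra with chosen central cycles $W_j$. We regard it as a $w$-algebra with undeformed differential and product, no higher operations, and curvature $\omega=\sum_j t_jW_j$. Maps of strict algebras are dg $R[W]$-algebra maps.
\end{definition}

\begin{theorem}\label{thm:rect}
The inclusion of strict algebras into the category of strictly unital $w$-algebras and strictly unital homomorphisms has a left adjoint $U$, with the following properties:
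\begin{enumerate}[label=(U\arabic*)]
\item\label{U1} For every $A$, the canonical homomorphism $\eta\colon A\to U(A)$ has a left inverse, and its linear term is a chain homotopy equivalence. In particular, $A$ is quasi-isomorphic to a strict algebra.
\item\label{U2} The inclusion becomes an equivalence of $\infty$-categories when quasi-isomorphisms are inverted.
\end{enumerate}
\end{theorem}

No flatness is assumed, and the unit need not split off.

\begin{remark}
For $r=0$, Property~\ref{U2} is due to Canonaco, Ornaghi, and Stellari~\cite{COS}. For $r>0$, the theorem is a chain-level form of a principle from Koszul duality: formal deformations of a category correspond to linear structures over a polynomial ring. That principle is usually formulated over a field, through formal moduli problems and $E_2$-actions~\cite{DAGX,Toen,BKP}. Algebras with a central map also appear in the homology of the operad of open-closed homotopy algebras~\cite{KS,HL}. We use none of these results.
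\end{remark}

Now let $A$ and $B$ have $r_1$ and $r_2$ parameters. A \emph{seed} is any $r$-tuple $F=(F_1,\dots,F_r)$ of polynomials over $R$ in $x=(x_1,\dots,x_{r_1})$ and $y=(y_1,\dots,y_{r_2})$, subject only to homogeneity for the chosen gradings. If $A$ and $B$ are strict, let $A\otimes_FB$ be their ordinary tensor product, with central cycles $F_j(W\otimes1,1\otimes W)$. A \emph{diagonal} is a universal formula, in terms of pairs of weighted trees, for a $w$-algebra structure on $A\otimes B$; every diagonal has a seed (Definition~\ref{def:diag}). Recall that a complex is \emph{K-flat} if tensoring with it preserves quasi-isomorphisms. Over a field this is automatic.

\begin{theorem}\label{thm:tensor}
For every seed $F$, Construction~\ref{con:tensor} gives an explicit diagonal with seed $F$. The associated tensor product $A\otimes_FB$ of strictly unital $w$-algebras has the following properties:
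\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} It is strictly unital, and it agrees with the product above when $A$ and $B$ are strict. If $F(0,0)=0$ and $A$ and $B$ are trivially weighted, then it is their tensor product with respect to an associahedron diagonal.
\item\label{T2} There are quasi-isomorphisms in both directions between $A\otimes_FB$ and $U(A)\otimes_FU(B)$.
\item\label{T3} Strictly unital homomorphisms $f$ and $g$ have a strictly unital tensor product $f\otimes_Fg$ with linear term $f_1^0\otimes g_1^0$, and $\id\otimes_F\id=\id$. In particular, $\otimes_F$ preserves quasi-isomorphisms between K-flat algebras.
\item\label{T4} Let $\gamma$ be any diagonal. The identity map of $A\otimes B$ is the linear term of an isomorphism $A\otimes_\gamma B\cong A\otimes_FB$, for all $A$ and $B$, if and only if $\gamma$ has seed $F$.
\end{enumerate}
\end{theorem}

Properties~\ref{T1}, \ref{T3}, and~\ref{T4} show that every tensor product, including those of~\cite{LOT20}, can be computed from dg models:

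\begin{corollary}
Let $A\to A'$ and $B\to B'$ be strictly unital quasi-isomorphisms of K-flat $w$-algebras, with $A'$ and $B'$ strict. For any diagonal $\gamma$ with seed $F$, there is a quasi-isomorphism $A\otimes_\gamma B\to A'\otimes_FB'$. \qed
\end{corollary}

Since our products are strictly unital, they can be iterated without further choices.

\begin{theorem}\label{thm:monoidal}
Let $F$ be a seed with $r_1=r_2=r$ and the same gradings on all three sets of parameters.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The identity is the linear term of an isomorphism $(A\otimes_FB)\otimes_FC\cong A\otimes_F(B\otimes_FC)$, for all $A$, $B$, and $C$, if and only if $F(F(x,y),z)=F(x,F(y,z))$. Likewise, exchanging the factors extends to an isomorphism $A\otimes_FB\cong B\otimes_FA$, for all $A$ and $B$, if and only if $F(x,y)=F(y,x)$.
\item\label{C2} If $F$ is associative and commutative and has an identity element in $R^r$, then the $\infty$-category of K-flat strictly unital $w$-algebras is symmetric monoidal, with product given by $\otimes_F$ on objects and homomorphisms.
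\end{enumerate}
\end{theorem}

\begin{remark}
One cannot ask for strict identities here. Already without weights, no diagonal is strictly associative~\cite{MS}, and no universal tensor product of homomorphisms respects composition strictly~\cite{LAM}. A homotopy monoidal structure was proposed in~\cite{LAM}; see~\cite{Ornaghi} for the unweighted case, and~\cite{Joyce} for explicit $\infty$-categories of $\Ainf$-algebras. Property~\ref{C1} also shows that the associativity statements of~\cite[Section 7.4]{LOT20}, made there for arbitrary diagonals, require a condition on the seeds (Example~\ref{ex:nonassoc}). The maximal seed used in bordered Floer theory satisfies that condition.
\end{remark}

\subsection{Additional topics}
In Section~\ref{sec:apps} we also construct strictly unital tensor products of modules (Corollary~\ref{cor:modules}), and show that Amorim's product is the case $F=x+y$ (Proposition~\ref{prop:Amorim}). Finally, we show that Theorem~\ref{thm:rect} cannot be extended to other finitely generated monoids of energies: dg models with central curvature always exist only if the monoid is free (Proposition~\ref{prop:sharp}). The appendix works out the first terms of one diagonal.

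Our formula for the diagonal is a finite sum of explicit operators; we do not claim that it is free of cancellation. We do not treat the module diagonal primitives of~\cite{LOT20}.

\section{Weighted \texorpdfstring{$\Ainf$}{A-infinity}-algebras and contractions}\label{sec:algebras}

\begin{convention}\label{conv}
Modules are $\ZZ$-graded, differentials have degree $-1$, and the Koszul sign rule is in force. The ring $R$ may be graded. Unless $2=0$ in $R$, both $R$ and the $t_j$ lie in even degrees. We set $|W_j|=-2-|t_j|$. A seed is required to have $|F_j|=|W_j|$, where $x$ and $y$ are graded like the $W$'s of the two factors. If $R$ is ungraded and all parameters have degree $-2$, this is no restriction.

As in~\cite{LOT20}, one may let $A$ be a bimodule over an $R$-algebra $\Bbbk$, form tensor powers over $\Bbbk$, and read ``element'' as ``bimodule map from $\Bbbk$''. A product of algebras over $\Bbbk_1$ and $\Bbbk_2$ is then an algebra over $\Bbbk_1\otimes\Bbbk_2$. Our constructions never reorder inputs from the same algebra, so they apply unchanged, and we write them for $\Bbbk=R$. (Property~\ref{C2} concerns $\Bbbk=R$ only.) The scalars $Y_i$ of~\cite{LOT20} are accommodated by extending scalars to $R[Y_1,Y_2]$.
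\end{convention}

\subsection{Weighted algebras with signs}
For a weight $w\in\NN^r$, let $\|w\|=\sum w_j$, and write $(j)$ for the $j$th basis vector. The \emph{size} of a pair $(n,w)$ is $n+2\|w\|$. The pair is \emph{stable} if its size is at least $2$, i.e., if it is neither $(0,0)$ nor $(1,0)$.

Given a graded module $A$, let $V=sA$ be its shift up by one, and let $\cT=\bigoplus_{n\ge0}V^{\otimes n}$ be the tensor coalgebra. We write its elements as words, with coproduct $\alpha\mapsto\sum\alpha'\otimes\alpha''$, counit $\eps$, and projection $\pr\colon\cT\to V$. A map $g\colon\cT\to N[[t]]$ has components $g_n^w\colon V^{\otimes n}\to N$, the coefficients of $t^w$. All maps are extended linearly over $R[[t]]$.

\begin{definition}
A \emph{$w$-algebra} structure on $A$ is a degree $-1$ map $b\colon\cT\to V[[t]]$ with $b_0^0=0$ and $b\hat b=0$, where $\hat b=\sum1^{\otimes i}\otimes b\otimes1^{\otimes j}$. It is \emph{trivially weighted} if $b^w=0$ for $w\ne0$.

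A \emph{homomorphism} is a degree $0$ map $f\colon\cT\to V'[[t]]$ with $f_0^0=0$ and $f\hat b=b'\bar f$, where $\bar f=\sum_{k\ge0}f^{\otimes k}$ is the induced coalgebra map. Its \emph{linear term} is $f_1^0$, and $f$ is a \emph{quasi-isomorphism} if $f_1^0$ is one.
\end{definition}

We write $\mu_n^w$ for the unshifted operations. In particular, the differential, product, and curvature are given by
\[
b_1^0(sa)=-s(da),\qquad b_2^0(sa,sa')=(-1)^{|a|}s(aa'),\qquad b_0^w=s\mu_0^w.
\]
For maps from $\cT$ to an algebra, put $(\varphi*\psi)(\alpha)=\sum(-1)^{|\psi||\alpha'|}\varphi(\alpha')\psi(\alpha'')$. If $S$ is strict and $f=s\tau$ with $\tau\colon\cT\to S[[t]]$, then $f$ is a homomorphism exactly when
\begin{equation}\label{eq:twist}
d\tau+\tau\hat b+\tau*\tau=\omega\eps.
\end{equation}

\subsection{Units}
The algebra $A$ is \emph{strictly unital} if there is an $e=s1\in V$ with $b_2^0(e,v)=v$ and $b_2^0(v,e)=-(-1)^{|v|}v$, such that all other $b_n^w$ vanish on words containing $e$. A map $f$ as above is \emph{strictly unital} if $f_1^0(e)=e'$ and all other $f_n^w$ vanish on words containing $e$.

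Let $\alpha=\alpha'e\alpha''$ and $\sigma=(-1)^{|\alpha'|}(\eps(\alpha')-\eps(\alpha''))$. In $\hat b(\alpha)$, the marked letter $e$ can disappear only by being multiplied with one of its neighbors. Hence
\begin{equation}\label{eq:unit1}
\hat b(\alpha)=\sigma\,\alpha'\alpha''+(\text{words of length at least two containing }e).
\end{equation}
It follows that, for any strictly unital map $f$ or $s\tau$, whether or not it is a homomorphism,
\begin{equation}\label{eq:unit2}
f\hat b(\alpha)=\sigma f(\alpha'\alpha'')=b'\bar f(\alpha),\qquad
\tau\hat b(\alpha)=\sigma\tau(\alpha'\alpha'')=-(\tau*\tau)(\alpha).
\end{equation}
Indeed, a nonzero term of $b'\bar f(\alpha)$ or $(\tau*\tau)(\alpha)$ has exactly two factors, one of which is the marked letter alone.

\subsection{Transferring a strict algebra}
A \emph{contraction} of one complex onto another consists of chain maps $i$ and $p$ and a homotopy $h$ with
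\[
pi=1,\qquad dh+hd=1-ip,\qquad hi=0,\qquad ph=0,\qquad h^2=0.
\]
The tensor product of two contractions is the contraction $(i\otimes i',\ p\otimes p',\ h\otimes1+ip\otimes h')$. We use the perturbation lemma~\cite{GLS}: if $(d+\delta)^2=0$ and $\delta h$ is locally nilpotent, then
\[
(1+h\delta)^{-1}i,\qquad p(1+\delta h)^{-1},\qquad h(1+\delta h)^{-1}
\]
form a contraction for the differential $d+\delta$, onto the smaller complex with differential $d+p\delta(1+h\delta)^{-1}i$. The next lemma is standard homotopy transfer (compare~\cite[Section 2.2]{Amorim}). We prove it because we need strict unitality of the maps in both directions.

\begin{lemma}\label{lem:transfer}
Let $(i,p,h)$ be a contraction of a strict algebra $S$ onto a complex $A$, with $1\in\operatorname{im}(i)$. The recursion
\begin{equation}\label{eq:recursion}
\tau=is^{-1}\pr+h(\omega\eps-\tau*\tau),\qquad b=b_1^0\pr+sp(\omega\eps-\tau*\tau)
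\end{equation}
defines a strictly unital $w$-algebra structure on $A$ and a strictly unital homomorphism $I=s\tau\colon A\to S$. There is also a strictly unital homomorphism $P\colon S\to A$ with linear term $p$ and $PI=\id$.
\end{lemma}

\begin{proof}
Shift the contraction to $sS$, where the homotopy is $-shs^{-1}$, and let $(\bar\imath,\bar p,\bar h)$ be the sum of its tensor powers. Let $\hat b_S$ be the coderivation of $S$, and $\delta$ its part coming from the product and curvature. The map $\delta\bar h$ lowers $n-2\|w\|$ by one, so the perturbation lemma applies modulo every power of the ideal $(t)$. Call the perturbed inclusion and projection $\bar I$ and $\bar P$.

The map $\bar I$ is the only $j$ with $\bar pj=1$, $\bar hj=0$, and $\bar h\hat b_Sj=0$, because these conditions imply $j=\bar\imath-\bar h\delta j$. The map $\bar P$ has the dual characterization. Therefore perturbing the tensor square of the contraction produces $\bar I\otimes\bar I$ and $\bar P\otimes\bar P$. The coproduct intertwines the contraction and $\delta$ with their tensor squares, so $\bar I$ and $\bar P$ are coalgebra maps. The new differential $\bar P\hat b_S\bar I$ is then a coderivation. This gives $b$, $I$, and $P$ with $PI=\id$, and projecting the perturbation formulas to words of length one gives~\eqref{eq:recursion}.

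Let $e=sp(1)$ and $\alpha=\alpha'e\alpha''$. The recursion gives $h\tau=0$ and $p\tau=s^{-1}\pr$. Each component of $\tau*\tau$ involves only components of $\tau$ of smaller size, so by induction $-(\tau*\tau)(\alpha)=\sigma\tau(\alpha'\alpha'')$, as in~\eqref{eq:unit2}. Thus $\tau(\alpha)=is^{-1}\pr(\alpha)$ and $b(\alpha)=\sigma\pr(\alpha'\alpha'')$. These are the unit conditions for $I$ and $b$.

For $P$, we use $P=\pr\bar p-P\delta\bar h$ and $P\bar h=0$. Let $\alpha=\alpha'e\alpha''$ now be a word in $sS$. Since $h(1)=0$ and $ip(1)=1$, every word in $\bar h(\alpha)$ has $e$ in the marked position. By~\eqref{eq:unit1}, $\delta\bar h(\alpha)$ is a sum of words of length at least two containing $e$, together with $\pm\bar h(\alpha'')$ if $\alpha'$ is empty or $\pm\bar h(\alpha')$ if $\alpha''$ is empty. The former are killed by $P$, by induction on size, and the latter because $P\bar h=0$. So $P(\alpha)=\pr\bar p(\alpha)$, as required.
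\end{proof}

\section{Weighted algebras have strict models}\label{sec:envelope}

Throughout this section, $A$ is a strictly unital $w$-algebra.

\subsection{The envelope}
\begin{definition}
The \emph{envelope} $U(A)$ is the graded $R[W]$-algebra generated by symbols $[\alpha]^w$, linear in $\alpha\in V^{\otimes n}$, for $(n,w)\ne(0,0)$, with the relations
\[
[e]^0=1,\qquad [\alpha]^w=0\quad\text{if $\alpha$ contains $e$ and $(n,w)\neq(1,0)$}.
\]
It is graded so that $\tau(\alpha)=\sum_wt^w[\alpha]^w$ defines a map of degree $-1$. Its differential is the $R[W]$-linear derivation determined by~\eqref{eq:twist}.
\end{definition}

This is a version of the cobar construction of the bar construction. To see that $d^2=0$, compute before imposing the relations:
\[
d^2\tau=-(d\tau)\hat b-(d\tau)*\tau+\tau*(d\tau).
\]
Substitute~\eqref{eq:twist}, and use $\eps\hat b=0$, $\hat b^2=0$, and $(\tau*\tau)\hat b=\tau*(\tau\hat b)-(\tau\hat b)*\tau$. All terms cancel, since $\omega$ is central. The differential respects the relations by~\eqref{eq:unit2}.

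By construction, $\eta=s\tau$ is the universal strictly unital homomorphism from $A$ to a strict algebra. So $U$ is left adjoint to the inclusion.

Give $[\alpha]^w$ weight $w$ and $W_j$ weight $(j)$. Then $d=d_0+\delta$, where $d_0$ preserves weight and
\begin{equation}\label{eq:delta}
\delta\tau=-\tau(\hat b-\hat b^0)
\end{equation}
lowers it. Here $b^0$ is the weight-zero part of $b$. The dg algebra $U_0=(U(A),d_0)$ is the envelope of the trivially weighted algebra $(A,b^0)$.

\subsection{The envelope of the ground ring}
Write $\xi_w=[\varnothing]^w$ and $\xi=\sum_{w\ne0}t^w\xi_w$. The envelope of the trivially weighted algebra $R$ is
\[
K=R[W]\langle\xi_w:w\neq0\rangle,\qquad d\xi+\xi^2=\omega.
\]
There is an evident dg algebra map $K\to U_0$. Assign $\xi_w$ \emph{dimension} $2\|w\|-1$, and assign $R$ and the $W_j$ dimension $0$.

\begin{lemma}\label{lem:K}
There is a contraction of $K$ onto $R$, defined over $\ZZ$, whose homotopy $h_K$ preserves weight and raises dimension by one. It satisfies $h_K(\xi_w)=0$.
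\end{lemma}

\begin{proof}
Take $R=\ZZ$. The quotient $K/(W)$ is the cobar complex computing $\operatorname{Ext}_{\ZZ[t]}(\ZZ,\ZZ)$, which is the exterior algebra $\Lambda$ on the classes $\xi_{(j)}$. Filtering by degree in $W$, we see that the map from $K$ to the Koszul complex $\ZZ[W]\otimes\Lambda$ that kills the other $\xi_w$ is a quasi-isomorphism. So in each nonzero weight $K$ is a finite acyclic complex of free abelian groups, and has a contraction. Finally, $\xi_w$ has the largest dimension occurring in its weight.
\end{proof}

We fix $h_K$ once and for all. For $r=1$, a direct check shows that we may take
\begin{equation}\label{eq:hK}
h_K(W^{a+1})=W^a\xi_1,\qquad h_K(W^a\xi_1\xi_ku)=-W^a\xi_{k+1}u,
\end{equation}
where $u$ is any word in the $\xi$'s, and $h_K=0$ on the remaining monomials.

\subsection{Contracting the envelope}
We first contract $U_0$ onto $A\otimes K$, by letting $U_0$ act on the cone of the map
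\[
i_0\colon A\otimes K\to U_0,\qquad i_0(a\otimes k)=[sa]^0k.
\]
Let $C=U_0\oplus(V\otimes K)$. Define an $R[W]$-linear map $m\colon\cT\otimes C\to C[[t]]$ by
\begin{equation}\label{eq:action}
\begin{aligned}
m(\alpha,u)&=\eps(\alpha)\,d_0u+\tau(\alpha)u,\\
m(\alpha,v\otimes k)&=b^0(\alpha v)\otimes k+\eps(\alpha)(-1)^{|v|}v\otimes(dk+\xi k)+\tau(\alpha v)k.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:module}
The complex $C$ is a dg $U_0$-module, whose differential $\partial$ is the $(0,0)$-component of $m$, and on which $[\alpha]^w$ acts by the coefficient of $t^w$ in $m(\alpha,\cdot)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:action} and strict unitality of $b^0$, the element $[e]^0$ acts as the identity and the other generators containing $e$ act as zero. The equation $\partial^2=0$ and Equation~\eqref{eq:twist} for the action are, together, equivalent to
\begin{equation}\label{eq:module}
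m(\hat b^0\alpha,z)+\sum(-1)^{|\alpha'|}m(\alpha',m(\alpha'',z))=\eps(\alpha)\,\omega z.
\end{equation}
For $z\in U_0$, this is~\eqref{eq:twist} for $U_0$.

Let $z=v\otimes k$ and $\nabla k=dk+\xi k$, so that $\nabla^2=\omega$. Consider the $(V\otimes K)$-component of the left side. The terms with two copies of $b^0$ add up to $b^0\hat b^0(\alpha v)\otimes k=0$; here we use $b_0^0=0$. The term $b^0(\alpha v)\otimes\nabla k$ occurs twice, with signs $(-1)^{|\alpha|+|v|}$ and $(-1)^{|\alpha|+|v|-1}$. What remains is $\eps(\alpha)v\otimes\nabla^2k$, which is the right side of~\eqref{eq:module}.

The $U_0$-component of the left side is
\[
\tau\hat b^0(\alpha v)k+(-1)^{|\alpha v|}\tau(\alpha v)(dk+\xi k)+d_0\bigl(\tau(\alpha v)k\bigr)+\sum(-1)^{|\alpha'|}\tau(\alpha')\tau(\alpha''v)k.
\]
The two terms containing $dk$ cancel. The term containing $\xi k$ completes the last sum to $(\tau*\tau)(\alpha v)k$. So the total is $(d_0\tau+\tau\hat b^0+\tau*\tau)(\alpha v)k$, which vanishes because $\alpha v$ is not empty.
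\end{proof}

Let $c=e\otimes1\in C$. Define $p_0\colon U_0\to A\otimes K$ and $h_0\colon U_0\to U_0$ by
\begin{equation}\label{eq:p0h0}
u\cdot c=(-1)^{|u|}\bigl(s\,p_0(u)+h_0(u)\bigr).
\end{equation}

\begin{lemma}\label{lem:contr0}
The maps $(i_0,p_0,h_0)$ form a weight-preserving contraction of $U_0$ onto $A\otimes K$.
\end{lemma}

\begin{proof}
For $z\in A\otimes K$ we have $\partial(sz)=-s(dz)+i_0(z)$. So $i_0$ is a chain map, and $\partial c=1\in U_0$. The two components of $\partial(u\cdot c)=(d_0u)\cdot c+(-1)^{|u|}u$ are
\[
dp_0=p_0d_0,\qquad d_0h_0+h_0d_0=1-i_0p_0.
\]
From~\eqref{eq:action}, $k\cdot c=(-1)^{|k|}e\otimes k$ for $k\in K$, and $[sa]^0\cdot(e\otimes k)=(-1)^{|a|}sa\otimes k$. Hence $p_0i_0=1$ and $h_0i_0=0$.

Again by~\eqref{eq:action}, $h_0(u)$ is a sum of terms $u'[\beta]^wk$, where $\beta$ is a nonempty word of some length $n$ with $(n,w)$ stable. Such a generator $[\beta]^w$ annihilates $e\otimes k$, by strict unitality. So $h_0(u)\cdot c=0$, which says that $p_0h_0=0$ and $h_0^2=0$. Finally, $[\alpha]^w$ raises weight on $C$ by $w$, so all three maps preserve weight.
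\end{proof}

Let $\eps_K\colon K\to R$ be the augmentation, and put
\begin{equation}\label{eq:iph}
\begin{gathered}
p_1=(1\otimes\eps_K)p_0,\qquad h_1=h_0+i_0(1\otimes h_K)p_0,\\
i_A(a)=[sa]^0,\qquad p_A=p_1\sum_{k\ge0}(-\delta h_1)^k,\qquad h_A=h_1\sum_{k\ge0}(-\delta h_1)^k.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:contr}
The maps $(i_A,p_A,h_A)$ form a contraction of $U(A)$ onto $A$. Moreover, $h_A\tau=0$ and $p_A\tau=s^{-1}\pr$.
\end{proposition}

\begin{proof}
Composing the contractions of Lemmas~\ref{lem:contr0} and~\ref{lem:K} gives the contraction $(i_A,p_1,h_1)$ of $U_0$ onto $A$. Since $\delta$ lowers weight, $\delta h_1$ is locally nilpotent and $\delta i_A=0$. The perturbation lemma therefore leaves $i_A$ and the differential of $A$ unchanged, and gives the first claim.

A generator $[\beta]^w$ of stable type with $\beta$ nonempty annihilates $c$, so $p_0$ and $h_0$ vanish on it. The remaining generators are $i_A(a)$ and $\xi_w=i_0(1\otimes\xi_w)$. Since $h_K(\xi_w)=0$, it follows that $h_1\tau=0$ and $p_1\tau=s^{-1}\pr$. This implies the second claim.
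\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
We have constructed the left adjoint, and the linear term of $\eta$ is $i_A$, a homotopy equivalence. By Proposition~\ref{prop:contr} and Equation~\eqref{eq:twist},
\[
\tau=(i_Ap_A+dh_A+h_Ad)\tau=i_As^{-1}\pr+h_A(\omega\eps-\tau*\tau)
\]
and
\[
sp_A(\omega\eps-\tau*\tau)=sp_A(d\tau+\tau\hat b)=b-b_1^0\pr.
\]
So, applied to this contraction, Lemma~\ref{lem:transfer} returns the original structure $b$ and $I=\eta$. The homomorphism $P$ is then a left inverse to $\eta$. This proves~\ref{U1}.

Since $\eta$ is a natural quasi-isomorphism, $U$ preserves quasi-isomorphisms. For strict $S$, the counit $U(S)\to S$ is left inverse to $\eta$, so it too is a quasi-isomorphism. The two functors therefore descend to the localizations, where the unit and counit become natural equivalences. This proves~\ref{U2}.
\end{proof}

\section{Weighted diagonals: definitions, existence, uniqueness}\label{sec:diagonals}

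\subsection{Weighted trees}
A \emph{weighted tree} is a planar rooted tree with a weight at each internal vertex. We require $(k,w)$ to be stable at a vertex with $k$ incoming edges and weight $w$. Internal vertices with no incoming edges are allowed; following~\cite{LOT20}, they are called \emph{popsicles}.

Let $L$ be the free strictly unital $w$-algebra on cycles $z_1,\dots,z_n$ of degree $0$. It has a basis consisting of $1$, the $z_i$, and the weighted trees with at least one internal vertex and with inputs labelled by the $z_i$. The stable operations act by grafting and by the unit rules, and the structure equation defines the differential recursively.

Reading the labels from left to right grades $L$ by words in the $z_i$. Let $X(n)$ be the summand for the word $z_1\cdots z_n$. An element of $X(n)$ acts on every strictly unital $w$-algebra as an $n$-input operation, and substitution makes $X$ a non-symmetric dg operad. For $r=1$ it is a signed version of the extended weighted trees complex of~\cite[Section 6.2]{LOT20}. The \emph{dimension} of a tree is the sum over its internal vertices of the size minus $2$. The unit, the $z_i$, and $R$ have dimension $0$.

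For $r=1$ the next result is proved, by a different method, in~\cite[Section 5.2]{LOT20}.

\begin{proposition}\label{prop:acyclic}
The map $\pi\colon L\to R[W]\langle z_1,\dots,z_n\rangle$ that evaluates trees in the free strict algebra is a quasi-isomorphism. Hence $H_*(X(n))=R[W]$, in dimension $0$.
\end{proposition}

\begin{proof}
The envelope $U(L)$ is the free $R[W]$-algebra on the symbols $[T_1\cdots T_k]^w$ with $(k,w)\ne(0,0)$, where the $T_i$ are shifted basis elements other than $e$. Any tree $T$ with an internal vertex is uniquely of the form $b_k^w(T_1,\dots,T_k)$ with $(k,w)$ stable; put $y_T=[T_1\cdots T_k]^w$. The generators are then the $[sz_i]^0$, the $y_T$, and the $[T]^0$.

By~\eqref{eq:twist}, $dy_T+[T]^0$ is a polynomial in the $W_j$, the $y$'s, and generators $[T']^0$ for which $T'$ has fewer internal vertices than $T$. So $U(L)$ is also freely generated by the $[sz_i]^0$, the $y_T$, and the $dy_T$. Thus it is the tensor algebra over $R[W]$ on the sum of $\langle z_1,\dots,z_n\rangle$ and a contractible complex, and the inclusion $R[W]\langle z\rangle\to U(L)$ is a quasi-isomorphism.

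The map $q\colon U(L)\to R[W]\langle z\rangle$ induced by $\pi$ is left inverse to this inclusion. So $q$ is a quasi-isomorphism, and hence so is $\pi=qi_L$. Now restrict to the word $z_1\cdots z_n$.
\end{proof}

Let $\cP=X_1\otimes\dots\otimes X_k$, where $X_a$ is the operad for algebras with $r_a$ parameters. Each $X_a(n)$ is a complex of free modules in nonnegative dimensions. So the homology of $\cP(n)$ is a polynomial ring on $r_1+\dots+r_k$ variables, in dimension $0$.

\begin{definition}\label{def:diag}
A \emph{$k$-fold diagonal} is a family of elements $\gamma_n^w\in\cP(n)$, for stable $(n,w)$ with $w\in\NN^r$, satisfying the following conditions:
\begin{itemize}
\item \textbf{Homogeneity}: $\gamma_n^w$ has dimension $n+2\|w\|-2$, and has the degree of $\mu_n^w$.
\item \textbf{Compatibility}: the $\gamma_n^w$ satisfy the relations for the operations $\mu_n^w$ of a $w$-algebra.
\item \textbf{Non-degeneracy}: $\gamma_2^0=\mu_2^0\otimes\dots\otimes\mu_2^0$.
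\end{itemize}
Its \emph{seed} is the tuple of polynomials $F_j=[\gamma_0^{(j)}]\in H_0(\cP(0))$. It is \emph{strictly unital} if inserting $1\otimes\dots\otimes1$ into any input of $\gamma_n^w$ gives $0$, for $(n,w)\ne(2,0)$. A \emph{diagonal} is a $2$-fold diagonal.
\end{definition}

A diagonal defines a $w$-algebra $A\otimes_\gamma B$ on the complex $A\otimes B$. The weighted algebra diagonals of~\cite{LOT20} are examples.

\subsection{Existence}
We follow Amorim's strategy~\cite{Amorim} of tensoring models and transferring back, with the envelope in place of his model.

\begin{construction}\label{con:tensor}
Given a seed $F$, let $A\otimes_FB$ be the $w$-algebra defined by~\eqref{eq:recursion} from the strict algebra $U(A)\otimes_FU(B)$ and the contraction
\[
i=i_A\otimes i_B,\qquad p=p_A\otimes p_B,\qquad h=h_A\otimes1+i_Ap_A\otimes h_B.
\]
\end{construction}

Unwinding the recursion, $\mu_n^w$ is a signed sum over the planar binary trees with $n$ inputs and with $w_j$ popsicles labelled $j$. (For $r=1$ these are the vertices of the associaplex of~\cite{LOT20}.) We place $i$ at the inputs, $F_j(W\otimes1,1\otimes W)$ at the popsicles, the product at the trivalent vertices, $h$ on each edge joining two internal vertices, and $p$ at the root.

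\begin{proposition}\label{prop:exists}
The operations on $A\otimes_FB$ are given by a strictly unital diagonal with seed $F$.
\end{proposition}

\begin{proof}
By~\eqref{eq:delta} and \eqref{eq:action}--\eqref{eq:iph}, the maps $i_A$, $p_A$, and $h_A$ are built from insertions of the unit and from stable operations applied to consecutive letters, with Koszul signs. They therefore commute with substituting elements of $A$ for the $z_i$, and on $U(L)$ they preserve the grading by words. So the operation $\mu_n^w$ on $A\otimes_FB$ is given by the element
\[
\gamma_n^w=\mu_n^w(z_1\otimes z_1',\dots,z_n\otimes z_n')\in X_1(n)\otimes X_2(n)
\]
computed in the tensor product of two free algebras. Compatibility and strict unitality follow from Lemma~\ref{lem:transfer} for the free algebras.

Each tree in the sum above carries $n+2\|w\|-2$ copies of $h$, and the other maps preserve dimension. This gives homogeneity. Equation~\eqref{eq:action} gives $p_A(i_A(a)\,i_A(a'))=aa'$, and hence non-degeneracy. Finally, $\gamma_0^{(j)}=p\bigl(F_j(W\otimes1,1\otimes W)\bigr)$. In the notation of Proposition~\ref{prop:acyclic}, $\pi p_L(W^a)=qi_Lp_L(W^a)=q(W^a)=W^a$, because $i_Lp_L(W^a)$ is homologous to $W^a$. So the seed is $F$.
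\end{proof}

\begin{remark}\label{rem:weights}
The contraction of $U(L)$ preserves total weight, counting the weights of the tree vertices as well. So $\gamma_n^0$ involves only trees of weight zero and is an associahedron diagonal. If $F(0,0)=0$, every term of $\gamma_n^w$ with $w\neq0$ contains a vertex of nonzero weight. For the seeds of~\cite{LOT20}, the same observation shows that $\gamma$ has the weight homogeneity required there. It is thus one of their weighted algebra diagonals, with the added property of being strictly unital.
\end{remark}

\subsection{Uniqueness}
Call an element of $\cP(n)$ \emph{normalized} if inserting the unit into any one input gives $0$. The following is an analogue of the normalization of a simplicial abelian group.

\begin{lemma}\label{lem:normalize}
There is a chain projection $\nu$ of $\cP(n)$ onto its normalized elements.
\end{lemma}

\begin{proof}
Let $d_i\colon\cP(n)\to\cP(n-1)$ insert the unit into input $i$, and let $\mu=\mu_2^0\otimes\dots\otimes\mu_2^0$. Define $s_i\colon\cP(n-1)\to\cP(n)$ by $s_i(g)=g\circ_i\mu$ for $i<n$, and $s_n(g)=\mu\circ_1g$. These are chain maps, and $d_is_i=1$. For $j<i$ we have $d_js_id_i=s_{i-1}d_{i-1}d_j$. So if $d_jg=0$ for all $j<i$, then $d_j(1-s_id_i)g=0$ for all $j\le i$. Take $\nu=(1-s_nd_n)\cdots(1-s_1d_1)$.
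\end{proof}

\begin{proposition}\label{prop:unique}
If two $k$-fold diagonals have the same seed, then there are elements $f_n^w\in\cP(n)$, with $f_1^0=\id$, that define an isomorphism between the two structures on any $A_1\otimes\dots\otimes A_k$. If both diagonals are strictly unital, $f$ can be chosen strictly unital. Conversely, if such an isomorphism exists for all $A_1,\dots,A_k$, then the seeds agree.
\end{proposition}

\begin{proof}
Let $b$ and $b'$ be the two structures. We choose $f_n^w$, of dimension $n+2\|w\|-1$, by induction on size. For any $f$, put $E=f\hat b-b'\bar f$. Then $\widetilde E=\bar f\hat b-\hat b'\bar f$ is the coderivation along $\bar f$ with projection $E$, and
\begin{equation}\label{eq:bianchi}
E\hat b+b'\widetilde E=0.
\end{equation}

Suppose we have chosen the components of $f$ of size less than $N$, where $N\ge2$, so that $E$ vanishes in sizes less than $N$. Set the other components to zero for the moment, and let $(n,w)$ have size $N$. In the $(n,w)$-component of~\eqref{eq:bianchi}, every term that involves a stable component of $b$ or $b'$ contains a component of $E$ of smaller size. So $E_n^w$ is a cycle in $\cP(n)$, of dimension $N-2$.

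If $N>2$, this cycle is a boundary by Proposition~\ref{prop:acyclic}. If $N=2$, it is either $b_2^0-b_2'^0=0$, or $b_0^{(j)}-b_0'^{(j)}$, which is a boundary because the seeds agree. Among the components of $E$ of size at most $N$, the choice of $f_n^w$ affects only $E_n^w$, from which it subtracts the boundary of $f_n^w$. So we can choose $f_n^w$, homogeneous, to make $E_n^w$ vanish.

In the strictly unital case, $E_n^w$ is normalized by induction and~\eqref{eq:unit2}. We may therefore replace $f_n^w$ by $\nu(f_n^w)$. This completes the induction. Since $f_1^0=\id$, the equation $g\bar f=\pr$ can be solved for an inverse $g$ by induction on size, and $g$ is strictly unital if $f$ is.

For the converse, take each $A_a$ to be its own polynomial ring $R[W]$. The differential is zero, so the $(0,(j))$-component of the homomorphism equation says that the $j$th entries of the two seeds are equal.
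\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensor}]
Existence and strict unitality are Proposition~\ref{prop:exists}. On strict algebras, $\cP(n)$ acts through $H_0(\cP(n))$. So only $\gamma_2^0$ and the $\gamma_0^{(j)}$ act nontrivially, and they give the ordinary product and $F_j(W\otimes1,1\otimes W)$. With Remark~\ref{rem:weights}, this proves~\ref{T1}. The homomorphisms $I$ and $P$ of Lemma~\ref{lem:transfer} prove~\ref{T2}.

For~\ref{T3}, define
\begin{equation}\label{eq:fg}
f\otimes_Fg=P\circ\bigl(U(f)\otimes U(g)\bigr)\circ I.
\end{equation}
This is strictly unital. Since $U(f)[v]^0=[f_1^0v]^0$, its linear term is $f_1^0\otimes g_1^0$. For identity maps it is $PI=\id$. Finally, \ref{T4} is Proposition~\ref{prop:unique} with $k=2$.
\end{proof}

\section{Applications of weighted diagonals}\label{sec:apps}

\subsection{Associativity and coherence}
\begin{proof}[Proof of Theorem~\ref{thm:monoidal}]
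A strictly unital diagonal is a map of operads $X\to X\otimes X$. It preserves the product and the unit, so on $H_0(X(0))$ it is the ring map $W\mapsto F(x,y)$. The two bracketings of $A\otimes B\otimes C$ are therefore defined by strictly unital $3$-fold diagonals, with seeds $F(F(x,y),z)$ and $F(x,F(y,z))$. Similarly, exchanging the two factors of a diagonal replaces its seed by $F(y,x)$. So~\ref{C1} follows from Proposition~\ref{prop:unique}.

Suppose $F$ is as in~\ref{C2}, with identity element $\lambda\in R^r$. Then K-flat strict algebras form an ordinary symmetric monoidal category under $\otimes_F$, with the usual associator and symmetry, and with unit $(R,W=\lambda)$. Tensoring with any object preserves quasi-isomorphisms. The localization of a symmetric monoidal category at a class of maps with this property is a symmetric monoidal $\infty$-category, and the localization functor is symmetric monoidal~\cite[Proposition 4.1.7.4]{HA}.

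Since $U(A)$ is homotopy equivalent to $A$, the functor $U$ preserves K-flatness. So the proof of~\ref{U2} identifies this localization with that of K-flat strictly unital $w$-algebras. Under this identification, the product of $A$ and $B$ is $U(A)\otimes_FU(B)$, which is equivalent to $A\otimes_FB$ via $I$. As $P$ is inverse to $I$ in the homotopy category, Equation~\eqref{eq:fg} shows that the product of homomorphisms is $f\otimes_Fg$.
\end{proof}

\begin{example}
Let $R$ be an integral domain and $r=1$. The associative seeds with identity element $0$ are exactly the polynomials $x+y+axy$. Indeed, if $F$ has degree $m$ in $x$, then $F(F(x,y),z)$ has degree $m^2$ in $x$, while $F(x,F(y,z))$ has degree at most $m$. So $m\le1$, and likewise for $y$. The case $a=1$ is the maximal seed of~\cite{LOT20}, with $Y_1=Y_2=1$. The general maximal seed is $(x+Y_1)(y+Y_2)-Y_1Y_2$. It is associative under their rule $Y_{12}=Y_1Y_2$.
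\end{example}

\begin{example}\label{ex:nonassoc}
The seed $F=xy+y$ is allowed in~\cite{LOT20}, with $Y_i=1$. Let $A$, $B$, and $C$ be copies of $\mathbb F_2$, with $W=1$, $0$, and $1$ respectively. Then $(A\otimes_FB)\otimes_FC$ is $\mathbb F_2$ with $W=1$, while $A\otimes_F(B\otimes_FC)$ is $\mathbb F_2$ with $W=0$. These are not quasi-isomorphic.
\end{example}

\subsection{Tensor products of modules}
The following gives a signed and strictly unital form of the module tensor product in~\cite[Theorem 1.14]{LOT20}.

\begin{corollary}\label{cor:modules}
Suppose $F(0,0)=0$. Given strictly unital weighted right modules $M$ over $A$ and $N$ over $B$, the complex $M\otimes N$ is a strictly unital weighted module over $A\otimes_FB$. Strictly unital module homomorphisms $f$ and $g$ have a tensor product with linear term $f_1^0\otimes g_1^0$. If $F(0,0)\ne0$, such a module structure need not exist.
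\end{corollary}

\begin{proof}
A strictly unital weighted module $M$ is the same as a strictly unital $w$-algebra structure on
\[
\begin{pmatrix}R&M\\0&A\end{pmatrix},
\]
over $\Bbbk=R\times R$, that extends the structure on $A$ and the trivially weighted structure on $R$. Module homomorphisms are the algebra homomorphisms that are the identity on the two diagonal entries. Tensor the triangular algebras of $M$ and $N$, and restrict to the product of the upper idempotents and the product of the lower ones. The result is
\[
\begin{pmatrix}R\otimes_FR&M\otimes N\\0&A\otimes_FB\end{pmatrix}.
\]
By~\ref{T1}, the upper left entry is $R$ with $W=F(0,0)$. This gives the module structure, and~\ref{T3} gives the statement about homomorphisms.

For the last claim, take $A=B=M=N=R$, trivially weighted. The module relation of weight $(j)$ with no algebra inputs says that multiplication by $F_j(0,0)$ is null-homotopic on $M\otimes N=R$.
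\end{proof}

\subsection{Amorim's tensor product}
A strictly unital $w$-algebra $E$ is a \emph{curved dg algebra} if its only operations are $b_0=s\theta$, $b_1=-sDs^{-1}$, and $b_2^0$. The structure equations say that $E$ is associative, $D$ is a derivation, $D\theta=0$, and $D^2=-[\theta,\cdot]$. Two such algebras have a tensor product $E\otimes_{dg}E'$, in which the derivations and the curvatures add.

Over a field, Amorim constructs a curved dg algebra $E_A$ and a strictly unital quasi-isomorphism $A\to E_A$. He defines the tensor product of $A$ and $B$ to be $E_A\otimes_{dg}E_B$~\cite[Section 3]{Amorim}.

\begin{proposition}\label{prop:Amorim}
Over a field, $E_A\otimes_{dg}E_B$ is quasi-isomorphic to $A\otimes_\gamma B$ for every diagonal $\gamma$ with seed $x+y$.
\end{proposition}

\begin{proof}
Given a curved dg algebra $E$, write $D=d+D_+$, where $D_+=\sum_{w\ne0}t^wD_w$. Let $E^\sharp$ be obtained from $E[W]$ by adjoining the $\xi_w$, subject to $[\xi_w,a]=D_wa$ for $a\in E$. This is a smash product with a free algebra acting by derivations, so $E^\sharp=E\otimes K$ as a module. Extend $d$ by $d\xi=\omega-\theta-\xi^2$. This respects the relations, since
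\[
d[\xi,a]=-[\theta,a]-D_+^2a-D_+da=dD_+a.
\]
Also $d^2\xi=-d\theta-[\xi,\theta]=-D\theta=0$. So $E^\sharp$ is a strict algebra.

Filter $E^\sharp$ by the weight of the factor $K$. The associated graded complex is the tensor product of the complexes $E$ and $K$, so the inclusion $E\to E^\sharp$ is a quasi-isomorphism by Lemma~\ref{lem:K}. Let $\tau_0=\xi$, let $\tau_1^0$ be $s^{-1}$ followed by the inclusion, and let the other components vanish. On words of length $0$, $1$, and $2$, Equation~\eqref{eq:twist} reduces to the formula for $d\xi$, the commutation relation, and multiplicativity of the inclusion. On longer words it is trivial. We obtain a strictly unital quasi-isomorphism $E\to E^\sharp$.

The element $\xi\otimes1+1\otimes\xi$ satisfies the same equations for $E_A\otimes_{dg}E_B$, with $W\otimes1+1\otimes W$ in place of $W$. So it defines the first of the quasi-isomorphisms
\[
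E_A\otimes_{dg}E_B\longrightarrow E_A^\sharp\otimes_{x+y}E_B^\sharp\longleftarrow A\otimes_{x+y}B.
\]
The second is given by~\ref{T3}. Now apply~\ref{T4}.
\end{proof}

\subsection{Other monoids of weights}
Let $G\subset\mathbb R_{\ge0}$ be a finitely generated submonoid. A \emph{$G$-gapped algebra}~\cite{FOOO} is defined like a $w$-algebra, with $R[[t]]$ replaced by the completed monoid ring $R[[G]]$, in degree $0$. If $G$ is free, Theorem~\ref{thm:rect} applies. In every other case its conclusion fails, even if we allow central curvature of all orders.

\begin{proposition}\label{prop:sharp}
Let $R$ be a field and suppose that $G$ is not free. Then there is a strictly unital $G$-gapped algebra that is not quasi-isomorphic to any algebra whose only operations are $\mu_1^0$, $\mu_2^0$, and the $\mu_0^\beta$, $\beta\in G$.
\end{proposition}

\begin{proof}
Sending the $t_j$ to the irreducible elements of $G$ gives $R[[G]]=R[[t]]/\fa$, where $0\ne\fa\subset\mm^2$ and $\mm=(t)$. By Nakayama's lemma there is a $q\in\fa\setminus\mm\fa$. Write $q=\sum a_jt_j$ with $a_j\in\mm$. Let $A$ have basis $1$, $z$, $v_1,\dots,v_r$, and $u$, where $z$, $v_j$, and $u$ have degrees $1$, $2$, and $3$. Let all products of elements of positive degree vanish, and let the only other operation be the differential
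\[
Du=\sum a_jv_j,\qquad Dv_j=t_jz,\qquad Dz=0.
\]
Then $D^2=0$ over $R[[G]]$, and $D$ vanishes in weight $0$.

The perturbation argument in the first two paragraphs of the proof of Lemma~\ref{lem:transfer} applies to any gapped algebra $S$, with $\delta$ made of all its stable operations. It gives a structure on $H_*(S)$ and quasi-isomorphisms in both directions. Consequently, quasi-isomorphic algebras have isomorphic structures on their homologies.

Suppose $A$ is quasi-isomorphic to an $S$ as in the statement. Each $\mu_0^\beta$ is a central cycle in $S$, so lifting each $\beta$ to a monomial in $t$ lifts $S$ to a $w$-algebra over $R[[t]]$. Transfer this lift to $H_*(S)\cong A$. Transfer commutes with reduction modulo $\fa$, so we obtain a $w$-algebra whose reduction is isomorphic to $A$.

Since $A$ vanishes in negative degrees, this $w$-algebra has no curvature, and the isomorphism has no $0$-input term. Its $1$-input operation $\widetilde D$ thus satisfies $\widetilde D^2=0$, and is conjugate to $D$ modulo $\fa$. Lifting the conjugating matrix, we may assume that $\widetilde D\equiv D$ modulo $\fa$. Then $\widetilde D^2u=0$ reads $\sum(a_j+g_j)(t_j+g_j')=0$ with $g_j,g_j'\in\fa$. So $q\in\mm\fa$, a contradiction.
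\end{proof}

\appendix
\section{The first terms of a diagonal}
We illustrate Construction~\ref{con:tensor} for one parameter and $F=xy$. Write $\theta=\mu_0^1$ and $b_1^1=-sD_1s^{-1}$. From~\eqref{eq:hK} and~\eqref{eq:iph},
\begin{gather*}
h_A(W)=\xi_1,\qquad p_A(W)=\theta,\qquad p_A(W\,i_Aa)=a\theta,\\
p_A(\xi_1\,i_Aa)=D_1a,\qquad p_A(i_Aa\,\xi_1)=0.
\end{gather*}
The recursion~\eqref{eq:recursion} then gives $\tau_0^1=\xi_1\otimes W+i_A\theta\otimes\xi_1$. So the first weighted operations on $A\otimes_{xy}B$ are
\[
\mu_0^1=\theta\otimes\theta,\qquad D_1(a\otimes a')=D_1a\otimes a'\theta+(-1)^{|a|}\,\theta a\otimes D_1a'.
\]
As the structure equation requires, $dD_1+D_1d=-[\theta\otimes\theta,\cdot]$.

\end{document}
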